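\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\height}{ht}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\comod}{\text{-comod}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Comodule categories without Landweber exactness}
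\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $BP_*$-algebra $B$ induces a Hopf algebroid $(B,\Gamma_B)$.
Hovey and Strickland proved that if $B$ is Landweber exact of height
$n$, then $\Gamma_B$-comodules are equivalent to
$E(n)_*E(n)$-comodules.  We show that, for an arbitrary $B$ of height
$n$, this conclusion holds if and only if $p,v_1,\dots,v_{n-1}$ satisfy
Hochster's monomial condition in $B$.  If $B$ is connected and $p$ is
not nilpotent, then the only alternative is that $\Gamma_B$-comodules
do not form an abelian category, and $\Gamma_B$ is flat only when $B$
is Landweber exact.  More generally, we classify the abelian comodule
categories that arise from algebras of finite height or from Noetherian
algebras, and we give a counterexample to the classification in
infinite height.  There is also a version over $MU_*$.
\end{abstract}

\maketitle

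\section*{Introduction}

Let $(A,\Gamma)$ be a Hopf algebroid.  An $A$-algebra $B$ determines a
Hopf algebroid $(B,\Gamma_B)$, with
$\Gamma_B=B\otimes_A\Gamma\otimes_AB$, and a functor
\[
\Phi_B\colon\Gamma\comod\to\Gamma_B\comod,\qquad M\mapsto B\otimes_AM.
\]
Let us call $B$ and $B'$ \textbf{comodule equivalent} if there is an
equivalence of categories $G\colon\Gamma_B\comod\to\Gamma_{B'}\comod$
with $G\Phi_B\cong\Phi_{B'}$.  Equivalences of this kind lie behind the
change of rings theorems of chromatic homotopy theory.  There
$(A,\Gamma)=(BP_*,BP_*BP)$, and the basic invariant of a nonzero
algebra $B$ is its \textbf{height} $\height B$, the supremum of those
$n$ for which $B/I_nB\neq0$.  As usual, $I_n=(v_0,\dots,v_{n-1})$ and
$v_0=p$.

The algebra $B$ is \textbf{Landweber exact} if $B\otimes_A(-)$ takes
exact sequences of comodules to exact sequences of modules.  Over
$BP_*$ this means that each $v_n$ acts injectively on
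$B/I_nB$~\cite{landweber}.  The main theorem of Hovey and
Strickland~\cite[Theorem~C]{hs} is that Landweber exact $BP_*$-algebras
of equal height are comodule equivalent.  Naumann~\cite{naumann}
explained this by identifying the associated stack with an open
substack of the stack of formal groups, and extended it to algebras
that are Landweber exact over $BP_*/I_k$; see also~\cite{goerss}.
These theorems assume exactness, and the general Morita theory of
El~Kaoutit and Kowalzig~\cite{ek} assumes that the Hopf algebroids are
flat.  Earlier, Hovey~\cite[Theorems~C and~D]{hovey} had given a
sufficient condition for an equivalence that makes neither assumption,
but asks for a covering in the flat topology.

In this paper we drop these hypotheses and look for conditions that are
both necessary and sufficient.  The starting point is the following
criterion, proved as Theorem~\ref{thm-morita}.  A ring map $R\to S$ is
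\textbf{pure} if $M\to S\otimes_RM$ is injective for every $R$-module
$M$.

\begin{main}\label{main-A}
For any Hopf algebroid $(A,\Gamma)$ and any $A$-algebras $B$ and $B'$,
the following are equivalent.
\begin{enumerate}
\item[(a)] $B$ and $B'$ are comodule equivalent.
\item[(b)] $\Phi_B$ and $\Phi_{B'}$ send the same maps of comodules to
zero.
\item[(c)] Both $B$ and $B'$ are pure in $B\otimes_A\Gamma\otimes_AB'$.
\end{enumerate}
\end{main}

Now take $(A,\Gamma)=(BP_*,BP_*BP)$.  We say that $B$ is \textbf{split}
if it is a product $B'\times B''$ of nonzero algebras such that, for
some finite $m\geq0$, we have $I_{m+1}B'=B'$ and $I_{m+1}B''$ is
nilpotent.  Otherwise $B$ is \textbf{unsplit}.  In the split case
$B'\otimes_A\Gamma\otimes_AB''=0$, so the comodule category of $B$ is
the product of those of $B'$ and $B''$.  A connected ring, meaning one
with no nontrivial idempotents, is of course unsplit.

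Our main result, Theorem~\ref{thm-main}, determines exactly how far the
theorem of Hovey and Strickland extends.

\begin{main}\label{main-B}
For a nonzero $BP_*$-algebra $B$ of height $n\leq\infty$, the following
are equivalent.
\begin{enumerate}
\item[(a)] $B$ is comodule equivalent to every Landweber exact algebra
of height $n$.
\item[(b)] $\Gamma_B\comod$ is equivalent, as an abstract category, to
$\Gamma_E\comod$ for some nonzero Landweber exact algebra $E$.
\item[(c)] $\Gamma_B\comod$ is abelian, $B$ is unsplit, and $p$ is not
nilpotent in $B$.
\item[(d)] For all $t\geq0$ and all finite $m$ with $1\leq m\leq n$,
\[
(v_0v_1\cdots v_{m-1})^t\notin(v_0^{t+1},v_1^{t+1},\dots,v_{m-1}^{t+1})B.
\]
\end{enumerate}
\end{main}

When $n$ is finite, the case $m=n$ of (d) implies the others.  This is
the monomial condition introduced by Hochster~\cite{hochster} in his
work on the direct summand conjecture.

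\begin{example}
\begin{enumerate}
\item[(a)] The subring $B=E(2)_*[px,v_1x,x^2,x^3]$ of $E(2)_*[x]$ is
not Landweber exact, because $v_1$ kills the nonzero class of $px$ in
$B/p$.  It has height $2$ and maps to $E(2)_*$, so it satisfies~(d).
\item[(b)] Let $B$ be an evenly graded Noetherian algebra of finite
height $n$, and suppose that some minimal prime of $I_nB$ has
codimension $n$.  Then (d) holds, because every system of parameters of
a Noetherian local ring satisfies the monomial
condition~\cite{hochster,andre}.  So for Noetherian rings one may
replace a regular sequence by a system of parameters at a single prime.
\item[(c)] The domains $BP\langle n\rangle_*$ for $0\leq n<\infty$, and
$\Zp[v_n^{\pm1}]$ for $n\geq2$, violate~(d).  Their comodule categories
are therefore not abelian.
\end{enumerate}
\end{example}

The implication (d)$\Rightarrow$(a) combines Hochster's test for purity
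with descent along pure maps, which is due to Olivier~\cite{olivier}.
The heart of the theorem is (c)$\Rightarrow$(d).  Comodules over a
nonflat coring can form an abelian category
(see~\cite[Example~1.1]{egl}), and kernels in such a category need not
be computed on the underlying modules.  We show that abelianness
nevertheless forces purity to propagate along certain nilpotent
thickenings.  We then apply this to the deformation $v_i\mapsto
v_i+h_i$ of a formal group law.

The same argument works when $p$ is nilpotent.  Write $J(B)$ for the
largest invariant ideal of $BP_*$ that maps to zero in $B$, and
interpret $v_\infty^{-1}M$ as $M$.  We prove the next result as
Theorem~\ref{thm-classification}.

\begin{main}\label{main-C}
Let $B$ be a nonzero unsplit $BP_*$-algebra of height $n\leq\infty$,
and put $J=J(B)$.  Assume that some $v_i$ is not nilpotent in $B$, or
else that the ideal $I_\infty B$ is nilpotent.
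\begin{enumerate}
\item[(a)] $\Gamma_B\comod$ is abelian if and only if $B$ is comodule
equivalent to $v_n^{-1}BP_*/J$.
\item[(b)] Among such algebras with abelian comodule category, the pair
$(J,n)$ is a complete invariant of comodule equivalence.
\item[(c)] $\Gamma_B$ is flat over $B$ if and only if $B$ is Landweber
exact over the Hopf algebroid $(BP_*/J,BP_*BP/J)$.
\end{enumerate}
\end{main}

If $p$ is not nilpotent then $J=0$, and (c) is a converse to the fact
that Landweber exact algebras induce flat Hopf
algebroids~\cite[Corollary~2.3]{hs}.  An algebra of finite height is a
finite product of unsplit algebras, since each splitting shortens the
range of heights that occur.  The same is true of a Noetherian algebra.
In both cases the factors satisfy the hypothesis of
Theorem~\ref{main-C}, so the classification is complete for these two
classes of algebras.

For general algebras of infinite height we have Theorems~\ref{main-A}
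and~\ref{main-B}, but no list of all the abelian comodule categories.
In fact the nilpotence hypothesis of Theorem~\ref{main-C} cannot be
removed, as we show in Theorem~\ref{thm-counter}.

\begin{main}\label{main-D}
There is a connected $BP_*$-algebra $B$ of infinite height such that
$\Gamma_B$ is flat over $B$, but $B$ is neither Landweber exact over
$BP_*/J(B)$ nor comodule equivalent to $BP_*/J(B)$.
\end{main}

The last section treats algebras over $MU_*$.

All rings are graded-commutative, all modules and comodules are graded,
and all elements and ideals, including prime ideals, are homogeneous.
An unadorned tensor product is taken over $A$.  Numbered references
to~\cite{hs} and~\cite{hovey} follow the arXiv versions.

\section{Pure descent}\label{sec-descent}

This section contains nothing new.  We review descent along pure maps,
for which~\cite{af} is a good modern reference.

Faithfully flat maps are pure, as are ring maps with a module
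retraction.  Pure maps are closed under composition and base change,
and if a composite $R\to S\to T$ is pure then so is $R\to S$.  By
considering maps out of free modules of rank one, we see that $R\to S$
is pure if and only if $S\otimes_R(-)$ is faithful.

For any ring map $R\to S$, let $\Desc(S/R)$ be the category of
comodules over the Hopf algebroid $(S,S\otimes_RS)$.  Its objects, the
\textbf{descent data}, are $S$-modules $N$ with a coaction $\psi\colon
N\to S\otimes_RN$.

\begin{theorem}[Olivier]\label{thm-descent}
If $R\to S$ is pure, then $S\otimes_R(-)$ is an equivalence from
$R$-modules to $\Desc(S/R)$.  Moreover, the Amitsur complex
\[
0\to M\to S\otimes_RM\to S\otimes_RS\otimes_RM\to\cdots
\]
is exact for every $R$-module $M$.
\end{theorem}

Since we need the graded case, we include a proof, which uses the
duality method of Mesablishvili~\cite{mesablishvili}.

\begin{proof}
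Write $M^\vee$ for the degreewise dual $\Hom_\Z(M,\Q/\Z)$.  This
functor preserves and reflects exactness, and
$M^\vee=\Hom_R^*(M,R^\vee)$.  As $R^\vee$ is injective, the
monomorphism $R^\vee\to S\otimes_RR^\vee$ has a retraction.  Its
adjoint is a section of $S^\vee\to R^\vee$.  Hence $M^\vee$ is a
retract of $(S\otimes_RM)^\vee$, naturally in $M$.  In particular,
$S\otimes_R(-)$ reflects exactness and isomorphisms.  The Amitsur
complex becomes contractible after tensoring with $S$, so it is exact.

Let $N$ be a descent datum, with cobar complex
$K=(N\to S\otimes_RN\to\cdots)$ and primitives $M=H^0K$.  The coaction
is a chain homotopy equivalence from $N$, placed in degree zero, to
$S\otimes_RK$; the homotopy multiplies the first two tensor factors.
Thus, in the homotopy category of complexes of $R$-modules, $K^\vee$ is
a retract of a module in degree zero.  It follows that $K^\vee\to
M^\vee$ is a homotopy equivalence.  Applying $\Hom_R^*(S,-)$, we find
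that $S\otimes_RM\to S\otimes_RK$ is a homology isomorphism.  So the
counit $S\otimes_RM\to N$ of the adjunction between $S\otimes_R(-)$ and
primitives is an isomorphism.  The unit then becomes an isomorphism
after tensoring with $S$, and so is an isomorphism too.
\end{proof}

\section{Induced Hopf algebroids}\label{sec-induced}

In this section $(A,\Gamma)$ is an arbitrary Hopf algebroid, and our
goal is Theorem~\ref{main-A}.

By a \textbf{point} of a ring we mean a map from it to a test ring $T$.
The points of $A$ and $\Gamma$ are the objects and morphisms of a
groupoid.  A comodule is the same as an $A$-module $M$ together with an
isomorphism $T\otimes_xM\to T\otimes_yM$ for each morphism $x\to y$,
natural in $T$ and compatible with
composition~\cite[Theorem~A]{hovey}.  We refer to these isomorphisms as
\textbf{transport}.  They fix $1\otimes m$ when $m$ is primitive.  Even
without flatness, comodules have tensor products and cokernels, and
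these are computed on the underlying modules.

A point of $P\otimes\Gamma\otimes B$ consists of a point of $P$, a
point of $B$, and a morphism between their restrictions to $A$.
Inverting the morphism identifies this ring with
$B\otimes\Gamma\otimes P$.

\begin{definition}\label{defn-cover}
Given $A$-algebras $B$ and $P$, we say that $B$ \textbf{covers} $P$ if
$P\to P\otimes\Gamma\otimes B$ is pure.
\end{definition}

\begin{lemma}\label{lem-cover}
\begin{enumerate}
\item[(a)] If two $A$-algebra structures on a ring $T$ are joined by a
morphism, then $B$ covers one if and only if it covers the other.
\item[(b)] $B$ covers itself.  If $B$ covers $P$, it covers every
$P$-algebra.
\item[(c)] If $B$ covers $E$ and $E$ covers $P$, then $B$ covers $P$.
\item[(d)] Make $C=\Gamma\otimes B$ into an $A$-algebra through
$\eta_L$.  Let $\fa$ be an ideal of $A$, and let $a\in A$ map into $\fa
C$.  If $B$ covers $P$, then $a$ maps into $\fa P$.
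\end{enumerate}
\end{lemma}

\begin{proof}
In (a), composition with the given morphism identifies the two
$T$-algebras $T\otimes\Gamma\otimes B$.  In (b), the counit is a
retraction of $B\to\Gamma_B$, and purity is stable under base change.
For (c), put $T=P\otimes\Gamma\otimes E$.  By (b), $B$ covers $T$ with
the structure coming from $E$, and by (a) it covers $T$ with the
structure coming from $P$.  So $P\to T\to T\otimes\Gamma\otimes B$ is
pure, and this map factors through $P\otimes\Gamma\otimes B$.  Part (d)
holds because $P/\fa P\to(P/\fa P)\otimes C$ is injective.
\end{proof}

The next proposition is the analogue for pure maps of Hovey's theorem
on the flat topology~\cite[Theorem~C]{hovey}.

\begin{proposition}\label{prop-pure}
If $B\to C$ is a pure map of $A$-algebras, then $C\otimes_B(-)$ is an
equivalence from $\Gamma_B\comod$ to $\Gamma_C\comod$.
\end{proposition}

\begin{proof}
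The maps $\Gamma_B\to\Gamma_C$ and
$\Gamma_B\otimes_B\Gamma_B\to\Gamma_C\otimes_C\Gamma_C$ are composites
of base changes of $B\to C$, so they are pure.  Write points of
$\Gamma_C$ as triples $(y_0,g,y_1)$, where $y_0$ and $y_1$ are points
of $C$.

Let $N$ be a $\Gamma_C$-comodule.  Transport along the morphisms
$(y',1,y)$, where $y$ and $y'$ agree on $B$, makes $N$ an object of
$\Desc(C/B)$.  Thus $N=C\otimes_BM$ by Theorem~\ref{thm-descent}.  The
universal transport for $N$ is now an isomorphism between the
extensions to $\Gamma_C$ of the $\Gamma_B$-modules
$\Gamma_B\otimes_{\eta_R}M$ and $\Gamma_B\otimes_{\eta_L}M$.  If $y_i$
and $y_i'$ agree on $B$ for $i=0,1$, then
\[
(y_0',g,y_1')=(y_0',1,y_0)\circ(y_0,g,y_1)\circ(y_1,1,y_1').
\]
This says that our isomorphism is a map in $\Desc(\Gamma_C/\Gamma_B)$,
so it descends to $\Gamma_B$.  Compatibility with composition can be
checked after the pure extension to $\Gamma_C\otimes_C\Gamma_C$.  Hence
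$M$ is a $\Gamma_B$-comodule inducing $N$.

Similarly, a comodule map $C\otimes_BM\to C\otimes_BM'$ is a map of
descent data, so it comes from a unique module map $M\to M'$.  That map
commutes with transport, since it does so over $\Gamma_C$.
\end{proof}

Following~\cite{hs}, we call a map of Hopf algebroids a \textbf{weak
equivalence} if it induces an equivalence on comodules.

\begin{theorem}\label{thm-morita}
For $A$-algebras $B$ and $B'$, the following are equivalent.
\begin{enumerate}
\item[(a)] $B$ and $B'$ are comodule equivalent.
\item[(b)] For each map $f$ of $\Gamma$-comodules, $\Phi_Bf=0$ if and
only if $\Phi_{B'}f=0$.
\item[(c)] $B$ and $B'$ cover each other.
\end{enumerate}
In this case $(B,\Gamma_B)$ and $(B',\Gamma_{B'})$ are joined by a
zigzag of weak equivalences, so the equivalence in \textup{(a)} can be
chosen to preserve tensor products and shifts.
\end{theorem}

\begin{proof}
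Equivalences preserve and reflect zero maps, so (a) implies (b).  Next,
$B$ covers $P$ if and only if $B\otimes\Gamma\otimes f\neq0$ for every
nonzero map $f$ of $P$-modules.  Here $\Gamma\otimes f$ is a map of
extended comodules.  So (b) implies that $B$ and $B'$ cover the same
algebras.  As each covers itself, (c) follows.

Assume (c), and put $C=B\otimes\Gamma\otimes B'$, as in the proof
of~\cite[Theorem~6.5]{hs}.  Let $C_1$ and $C_2$ denote $C$ with the
$A$-algebra structures coming from $B$ and $B'$.  By
Proposition~\ref{prop-pure}, the maps $B\to C_1$ and $B'\to C_2$ induce
weak equivalences.  The map $\Gamma\to C$ is a morphism joining the two
structures.  Conjugation by it identifies $(C,\Gamma_{C_1})$ with
$(C,\Gamma_{C_2})$, and transport along it identifies $\Phi_{C_1}$ with
$\Phi_{C_2}$.  This proves (a) and the last assertion.
\end{proof}

If the categories are abelian, we get isomorphisms of $\Ext$ groups at
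once.  Change of rings also holds for cobar cohomology, whether or not
they are abelian.

\begin{corollary}\label{cor-change}
If $B$ and $B'$ are comodule equivalent and $M$ is a $\Gamma$-comodule,
then the cobar complexes of $\Phi_BM$ and $\Phi_{B'}M$ have naturally
isomorphic cohomology.
\end{corollary}

\begin{proof}
Let $T_{s,t}$ be the ring whose points consist of $s+1$ points of $B$,
$t+1$ points of $B'$, and a transitive system of morphisms between
their restrictions to $A$.  Transport identifies all the extensions of
$M$ to $T_{s,t}$, and we obtain a double complex $T_{s,t}\otimes M$ for
$s,t\geq0$.  For fixed $s$ it is the Amitsur resolution of
$T_{s,-1}\otimes M$ along the pure map $T_{s,-1}\to
T_{s,-1}\otimes\Gamma\otimes B'$.  So the total complex has the
cohomology of $T_{\bullet,-1}\otimes M$, which is the cobar complex of
$\Phi_BM$.  Now interchange $B$ and $B'$.
\end{proof}

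\section{The monomial condition}\label{sec-monomial}

We now put $(A,\Gamma)=(BP_*,BP_*BP)$, and find a concrete test for
covering.  We use the following known facts.
\begin{enumerate}
\item[(i)] Each nonzero comodule contains a nonzero
primitive~\cite[Theorem~D]{hs}.  An invariant ideal that strictly
contains $I_m$ contains a power of $v_m$~\cite[Theorem~4.3.2]{ravenel}.
\item[(ii)] If $E$ is Landweber exact of height $n$, then
$E\otimes\Gamma$ is flat over $A$ through $\eta_R$.  A comodule $M$
with $E\otimes M=0$ is $I_{n+1}$-power torsion if $n<\infty$, and is
zero if $n=\infty$.  See~\cite[Lemma~2.2 and the proof of
Theorem~4.2]{hs}.
\end{enumerate}

\begin{lemma}\label{lem-exact-covers}
Let $E$ be Landweber exact of height $n\leq\infty$, and let $J$ be an
invariant ideal.  Then $E/JE$ covers every algebra $P$ with $JP=0$ and
$\height P\leq n$.
\end{lemma}

\begin{proof}
Since $J$ is invariant, $(E/JE)\otimes\Gamma\otimes
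P=E\otimes\Gamma\otimes P$, which is flat over $P$.  Let $V$ be a
$P$-module with $E\otimes\Gamma\otimes V=0$.  The $A$-module $V$ is a
quotient of the extended comodule $\Gamma\otimes V$.  By (ii), $V=0$ if
$n=\infty$.  Otherwise $V$ is $I_{n+1}$-power torsion, and again $V=0$
because $I_{n+1}P=P$.  So the extension is faithfully flat.
\end{proof}

\begin{definition}\label{defn-span}
For $0\leq k\leq m\leq\infty$, put $A(k,m)=v_m^{-1}A/I_k$.  We say that
$B$ \textbf{spans} $[k,m]$ if it covers $A(k,m)$.  For finite $m$ and
$t\geq0$, we also put
\[
\fa(k,m,t)=I_k+(v_k^{t+1},\dots,v_{m-1}^{t+1}).
\]
\end{definition}

\begin{lemma}\label{lem-span}
If $B$ spans an interval, it spans every subinterval.  If $k$ is finite
and $B$ spans $[k,m]$ for all finite $m\geq k$, then it spans
$[k,\infty]$.
\end{lemma}

\begin{proof}
The first statement follows from Lemmas~\ref{lem-exact-covers}
and~\ref{lem-cover}(c).  For the second, it is enough to show that
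$L\to L\otimes\Gamma\otimes B$ is injective for finitely presented
$A/I_k$-modules $L$.  A presentation of $L$ involves only finitely many
of the $v_i$, so $L$ embeds in $v_m^{-1}L$ for large $m$.  By
hypothesis, $v_m^{-1}L$ embeds in $v_m^{-1}L\otimes\Gamma\otimes B$.
\end{proof}

\begin{proposition}\label{prop-monomial}
For $0\leq k\leq m<\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] $B$ spans $[k,m]$.
\item[(b)] For each $t\geq0$, $B$ covers some algebra $P$ in which
$(v_k\cdots v_m)^t\notin\fa(k,m,t)P$.
\item[(c)] For each $t\geq0$, we have $(v_k\cdots
v_m)^t\notin\fa(k,m,t)B$.
\end{enumerate}
In particular, $B$ spans $[k,k]$ if and only if $v_k$ is not nilpotent
in $B/I_kB$.
\end{proposition}

It will be important that $P$ may depend on $t$ in (b).

\begin{proof}
Abbreviate $\fa(k,m,t)$ to $\fa_t$, and consider the chromatic
comodules~\cite[Section~5.1]{ravenel}
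\[
N=A/(I_k,v_k^\infty,\dots,v_{m-1}^\infty),\qquad M=v_m^{-1}N.
\]
Thus $N$ is the colimit of shifts of the modules $A/\fa_t$ under
multiplication by $v_k\cdots v_{m-1}$.  Let $\xi=1/(v_k\cdots v_{m-1})$,
which is represented by $(v_k\cdots v_{m-1})^t$ at stage $t$.  The
elements of $N$ killed by $I_m$ form a subcomodule, and this is $A\xi$.
So $\xi$ is primitive for degree reasons.

For any algebra $P$, the element $1\otimes\xi$ of $P\otimes M$ vanishes
if and only if $v_m^s(v_k\cdots v_{m-1})^t\in\fa_tP$ for some $s$ and
$t$.  This relation persists when $s$ or $t$ is increased, so
\begin{equation}\label{eq-xi}
1\otimes\xi=0\text{ in }P\otimes M\iff
(v_k\cdots v_m)^t\in\fa_tP\text{ for some }t.
\end{equation}

To see that (a) implies (b), take $P=A(k,m)$.  Now suppose that (c)
fails, so that $1\otimes\xi=0$ in $B\otimes M$.  Let $C=\Gamma\otimes
B$, an $A$-algebra through $\eta_L$.  By transport, $1\otimes\xi=0$ in
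$C\otimes M$.  Hence $(v_k\cdots v_m)^t\in\fa_tC$ for some $t$, and (b)
fails for this $t$ by Lemma~\ref{lem-cover}(d).

Finally, assume (c).  Let $F$ be the homogeneous localization of
$E(m)_*$ at the prime $I_m$, where $E(0)_*=\Q$.  This is Landweber
exact of height $m$, so $R=F/I_kF$ covers $A(k,m)$.  It therefore
suffices to show that $R$ is pure in $T=R\otimes\Gamma\otimes B$.

The map $M\to B\otimes M$ is adjoint to a comodule map from $M$ to the
extended comodule $\Gamma\otimes B\otimes M$, taking $\xi$ to the
primitive $\xi'=1\otimes1\otimes\xi$.  The annihilator of $\xi'$ is an
invariant ideal containing $I_m$.  It contains no power of $v_m$,
because the counit takes $\xi'$ to a nonzero element of $B\otimes M$,
where $v_m$ acts invertibly.  By (i), $A\xi'$ is a shift of $A/I_m$.
Since $F$ is Landweber exact and $F/I_mF\neq0$, the element
$1\otimes\xi'$ is nonzero in
\[
F\otimes\Gamma\otimes B\otimes M=T\otimes_B(B\otimes M).
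\]
By transport, $1\otimes\xi$ is nonzero in $T\otimes_RH$, where
$H=R\otimes M$.

We finish with a standard argument from commutative algebra.  The ring
$R$ is a regular Noetherian graded-local ring, with regular parameters
$v_k,\dots,v_{m-1}$, and $H$ is its top local cohomology module.  So,
up to a shift, $H$ is the graded injective hull of $R/I_mR\cong
R\xi$~\cite[Section~3.6]{bh}.  Given a nonzero element $x$ of an
$R$-module $L$, we have $\Ann(x)\subseteq I_mR$.  Hence there is a map
from $L$ to a shift of $H$ that takes $x$ to $\xi$.  It follows that
$1\otimes x\neq0$ in $T\otimes_RL$.
\end{proof}

\section{Nilpotent thickenings}\label{sec-thick}

In this section we derive the one consequence of abelianness that we
need.  It holds for any Hopf algebroid $(A,\Gamma)$.

\begin{theorem}\label{thm-thick}
Suppose that $\Gamma_B\comod$ is abelian.  Let $P$ be an $A$-algebra
with a nilpotent ideal $I$ such that $B$ covers $P/I$.  If $P\to
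P\otimes\Gamma\otimes B$ is injective, then $B$ covers $P$.  In
particular, this holds if $P$ embeds in an algebra that $B$ covers.
\end{theorem}

The theorem is immediate from the following two propositions.

\begin{proposition}\label{prop-base-change}
If $\Gamma_B\comod$ is abelian, $P$ is an $A$-algebra, and
$S=B\otimes\Gamma\otimes P$, then $\Desc(S/P)$ is abelian.
\end{proposition}

\begin{proposition}\label{prop-nilpotent}
Let $R\to S$ be an injective ring map such that $\Desc(S/R)$ is
abelian.  If $R/I\to S/IS$ is pure for some nilpotent ideal $I$, then
$R\to S$ is pure.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop-base-change}]
The ring $S=\Phi_B(\Gamma\otimes P)$ is an algebra in $\Gamma_B\comod$.
The monad $S\otimes_B(-)$ on this category is additive and preserves
cokernels.  So the forgetful functor from $S$-modules in
$\Gamma_B\comod$ creates kernels and cokernels, and it reflects
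isomorphisms.  These $S$-modules therefore form an abelian category.

They are the same thing as comodules over the Hopf algebroid
$(S,\Gamma_B\otimes_BS)$, which represents an action groupoid.  An
object of that groupoid is a triple $(b,g,c)$, where $b$ and $c$ are
points of $B$ and $P$ and $g\colon c|_A\to b|_A$.  A morphism $u\colon
b|_A\to b'|_A$ carries it to $(b',ug,c)$.  Thus there is exactly one
morphism between two objects with the same $c$, and there are no
others.  So this Hopf algebroid is $(S,S\otimes_PS)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-nilpotent}]
We imitate the local criterion for flatness, working in
$\cat{D}=\Desc(S/R)$.  The functor $F=S\otimes_R(-)$ from $R$-modules
to $\cat{D}$ is right exact, and has left derived functors $L_iF$.

Suppose first that $I^2=0$.  Elements of $R$ act naturally on objects
of $\cat{D}$, so the objects killed by $I$ are closed under subobjects
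and quotients in $\cat{D}$.  They form the category
$\Desc((S/IS)/(R/I))$, which is equivalent to the category of
$R/I$-modules by Theorem~\ref{thm-descent}.  Hence $F$ is exact on
$R/I$-modules, and if $M$ is an $R/I$-module, then every subobject of
$FM$ is $FM'$ for a submodule $M'\subseteq M$.

Let $V$ be a free $R$-module.  The kernel of $F(IV)\to FV$ is $FM'$ for
some $M'\subseteq IV$.  Then $M'$ maps to zero in $S\otimes_RV$, so
$M'=0$ because $R\to S$ is injective.  This shows that $L_1F(V/IV)=0$.
Any $R/I$-module $M$ lies in an exact sequence $0\to M''\to V/IV\to
M\to0$.  Since $FM''\to F(V/IV)$ is monic, we get $L_1F(M)=0$.  Every
$R$-module is an extension of two $R/I$-modules, so $L_1F=0$ and $F$ is
exact.  If $FM=0$, then $M/IM=0$ and so $M=0$.  An exact functor that
kills no nonzero object is faithful, and so $R\to S$ is pure.

In general, put $K_j=R\cap I^jS$.  Then $K_1=I$ by purity,
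$K_j^2\subseteq K_{j+1}$, and $K_j=0$ for large $j$.  Each map
$R/K_j\to S/K_jS=S/I^jS$ is injective.  Its descent data are the
objects of $\cat{D}$ killed by $K_j$, so they form an abelian category.
The square-zero case now shows, by induction on $j$, that all these
maps are pure.
\end{proof}

\section{Abelian comodule categories}\label{sec-main}

We return to $(A,\Gamma)=(BP_*,BP_*BP)$ and prove
Theorems~\ref{main-B} and~\ref{main-C}.  Both rest on the following
result.

\begin{theorem}\label{thm-spans}
Suppose that $B$ is unsplit and $\Gamma_B\comod$ is abelian.  Suppose
that some $v_i$ is not nilpotent in $B$, and let $k$ be the least such
$i$.  Then $B$ spans $[k,\height B]$.
\end{theorem}

The proof uses two propositions.  One produces intervals from
specializations, and the other joins intervals together.

\begin{proposition}\label{prop-specialize}
Suppose that $\Gamma_B\comod$ is abelian.  Let $D=B/\fp$ for a prime
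$\fp$ that contains $I_k$ but not $v_k$.  Then $B$ spans $[k,\height
D]$.
\end{proposition}

\begin{proposition}\label{prop-join}
Suppose that $\Gamma_B\comod$ is abelian, and $k\leq l\leq m<\infty$.
If $B$ spans $[k,l]$ and $[l,m]$, then it spans $[k,m]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-spans}]
The ideal $I_kB$ is nilpotent, so $B$ spans $[k,k]$ by
Proposition~\ref{prop-monomial}.  Let $m$ be the supremum of the finite
$l$ for which $B$ spans $[k,l]$.  Then $B$ spans $[k,m]$ by
Lemma~\ref{lem-span}, and $m\leq\height B$ by the case $t=0$ of
Proposition~\ref{prop-monomial}(c).  So we may assume that $m$ is
finite, and we must show that $I=I_{m+1}B$ is the unit ideal.

Let $T$ be the ideal of elements killed by a power of $I$.  We claim
that $I+T=B$.  If not, choose a prime $\fq\supseteq I+T$.  As $I$ is
finitely generated and $T\subseteq\fq$, the ideal $I$ is not nilpotent
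in the homogeneous localization of $B$ at $\fq$.  So there is a prime
$\fp\subseteq\fq$ that does not contain $I$.  Let $l$ be the least
index with $v_l\notin\fp$; then $k\leq l\leq m$.  Since
$\fp+I\subseteq\fq$, we have $\height(B/\fp)\geq m+1$.  By
Proposition~\ref{prop-specialize}, $B$ spans $[l,m+1]$.  It also spans
$[k,l]$, so it spans $[k,m+1]$ by Proposition~\ref{prop-join}.  This
contradicts the choice of $m$ and proves the claim.

For large $r$, then, the ideals $\Ann(I^r)$ and $I^r$ are comaximal
with zero product, so
\[
B=B/\Ann(I^r)\times B/I^r.
\]
The ideal $I$ generates the first factor and is nilpotent in the
second.  The first factor is nonzero, since $v_k\in I$ is not
nilpotent.  As $B$ is unsplit, the second factor is zero, and $I=B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-specialize}]
Proposition~\ref{prop-monomial} shows that $B$ spans $[k,k]$.  By
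Lemma~\ref{lem-span}, it remains to show that $B$ spans $[k,l]$ for
each finite $l$ with $k<l\leq\height D$.

Introduce variables $h_i$ for $i>k$, with $|h_i|=|v_i|$, and put
\[
D_r=D[h_{k+1},h_{k+2},\dots]/(h_{k+1},h_{k+2},\dots)^r.
\]
Make $D_r$ into an $A$-algebra by sending $v_i$ to $\bar v_i$ for
$i\leq k$ and to $\bar v_i+h_i$ for $i>k$, where $\bar v_i$ is the
image of $v_i$ in $D$.  Since $D$ is a domain, $D_r$ embeds in
$v_k^{-1}D_r$.  This is an $A(k,k)$-algebra, so $B$ covers it.  The
quotient of $D_r$ by the nilpotent ideal $(h)$ is the $B$-algebra $D$.
By Theorem~\ref{thm-thick}, $B$ covers $D_r$, and hence every quotient
of $D_r$.

We first show that $B$ spans $[k+1,l]$.  In the quotient
$P=(D/I_lD)[h]/(h)^r$ of $D_r$, the ideal $\fa(k+1,l,t)$ generates
$(h_{k+1}^{t+1},\dots,h_{l-1}^{t+1})$, and $(v_{k+1}\cdots v_l)^t$ maps
to
\[
(h_{k+1}\cdots h_{l-1})^t(\bar v_l+h_l)^t.
\]
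The coefficient of $(h_{k+1}\cdots h_l)^t$ here is $1$, and
$D/I_lD\neq0$.  So this element is not in $\fa(k+1,l,t)P$ once
$r>t(l-k)$.  Thus condition (b) of Proposition~\ref{prop-monomial}
holds for $[k+1,l]$.

Now fix $t$.  Let $O=\Z/p^{t+1}$ if $k=0$, and
$O=\Fp[v_k]/(v_k^{t+1})$ if $k>0$.  Put
\[
\bar A=A/(I_k,v_k^{t+1})=O[v_{k+1},v_{k+2},\dots].
\]
Every nonzero ideal of $O$ contains $v_k^t$, and $\bar v_k$ is a
nonzero nonunit of the domain $D$.  So $O\to D/v_k^{t+1}$ is injective.
Translation of the variables is an automorphism of a polynomial ring,
so the map $\bar A\to(D/v_k^{t+1})[h]$ given by $v_i\mapsto\bar
v_i+h_i$ is injective as well.  Hence each nonzero element of $\bar A$
has nonzero image in $D_r/v_k^{t+1}$ for some $r$.  As $B$ covers these
algebras, Lemma~\ref{lem-cover}(d) shows that $\bar A\to\bar
A\otimes\Gamma\otimes B$ is injective.

This injectivity passes to the localization $P=v_l^{-1}\bar A$.  The
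quotient of $P$ by the nilpotent ideal $(v_k)$ is $A(k+1,l)$, which $B$
covers.  So $B$ covers $P$, by Theorem~\ref{thm-thick} again.  Since
$(v_k\cdots v_l)^t\notin\fa(k,l,t)P$ and $t$ was arbitrary,
Proposition~\ref{prop-monomial} shows that $B$ spans $[k,l]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-join}]
Fix $t$, and put $P=v_m^{-1}A/\fa(k,l,t)$.  The ideal $I_lP$ is
nilpotent, with quotient $A(l,m)$.  Also $P$ embeds in $v_l^{-1}P$,
which is an $A(k,l)$-algebra.  So $B$ covers $P$ by
Theorem~\ref{thm-thick}.  Since $(v_k\cdots v_m)^t\notin\fa(k,m,t)P$,
Proposition~\ref{prop-monomial} applies.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm-main}
Conditions \textup{(a)--(d)} of Theorem~\ref{main-B} are equivalent for
every nonzero $A$-algebra $B$ of height $n\leq\infty$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b).  Assume (b).  Then $\Gamma_B\comod$ is
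abelian, and the equivalence is automatically additive.  Since $p$ is a
nonzerodivisor on $E$, injective $E$-modules are $p$-divisible.  Every
$\Gamma_E$-comodule embeds in the extended comodule on an injective
module.  So every object of $\Gamma_B\comod$ admits a monomorphism to
an object on which $p$ is an epimorphism.  A category with this
property has no nonzero direct factor killed by a power of $p$.  If $p$
were nilpotent in $B$, or if $B=B'\times B''$ were split, then
$\Gamma_B\comod$ or $\Gamma_{B''}\comod$ would be such a factor.  This
proves (c).

If (c) holds, then $B$ spans $[0,n]$ by Theorem~\ref{thm-spans}.  For
finite $m\leq n$, Lemma~\ref{lem-span} and
Proposition~\ref{prop-monomial} give $(v_0\cdots
v_m)^t\notin\fa(0,m,t)B$, and (d) follows.

Now assume (d).  If $n$ is finite, then $v_n$ is a unit modulo $I_nB$,
and hence modulo $\fa(0,n,t)B$.  So $B$ spans $[0,n]$ by
Proposition~\ref{prop-monomial}; when $n=0$ this uses only that
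$B\neq0$.  If $n=\infty$, then condition (d) for $m+1$ shows that $B$
spans $[0,m]$, and so $B$ spans $[0,\infty]$.  Let $E$ be Landweber
exact of height $n$.  By Lemma~\ref{lem-exact-covers}, $A(0,n)$ covers
$E$ and $E$ covers $B$.  Hence $B$ and $E$ cover each other, and
Theorem~\ref{thm-morita} gives (a).
\end{proof}

The following theorem is a restatement of Theorem~\ref{main-C}.

\begin{theorem}\label{thm-classification}
Let $B$ be a nonzero unsplit $A$-algebra of height $n\leq\infty$, and
put $J=J(B)$.  Let $k$ be the least $i$ for which $v_i$ is not
nilpotent in $B$, or $\infty$ if there is none.  If $k=\infty$, assume
that $I_\infty B$ is nilpotent.
\begin{enumerate}
\item[(a)] $\Gamma_B\comod$ is abelian if and only if $B$ is comodule
equivalent to $E=v_n^{-1}A/J$.
\item[(b)] Two such algebras with abelian comodule categories are
comodule equivalent if and only if they have the same $J$ and $n$.
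\item[(c)] $\Gamma_B$ is flat over $B$ if and only if $B$ is Landweber
exact over $(A/J,\Gamma/J\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $E$ is flat over $A/J$, so $\Gamma_E$ is flat over $E$ and
$\Gamma_E\comod$ is abelian.  Conversely, suppose that $\Gamma_B\comod$
is abelian.  Then $B$ spans $[k,n]$.  For finite $k$ this is
Theorem~\ref{thm-spans}.  For $k=\infty$ we have $n=\infty$ and
$A(k,n)=\Fp$, and $\Fp\otimes\Gamma\otimes B$ is nonzero because it
maps onto $B/I_\infty B$.

The map $A\to\Gamma\otimes B$ given by $\eta_L$ is the comodule map
adjoint to $A\to B$, so its kernel is $J$.  It follows that $E\to
E\otimes\Gamma\otimes B$ is injective.  It also follows, by
Lemma~\ref{lem-cover}(d), that $J$ maps to zero in $A(k,n)$, so that
$J\subseteq I_k$.  On the other hand $J$ contains a power of $I_k$,
because these powers are invariant and $I_kB$ is nilpotent.  Thus
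$I_kE$ is a nilpotent ideal with quotient $A(k,n)$, and $B$ covers $E$
by Theorem~\ref{thm-thick}.  As $E$ covers $B$ by
Lemma~\ref{lem-exact-covers}, Theorem~\ref{thm-morita} completes the
proof of (a).

One direction of (b) follows from (a).  For the other, $J$ is the
largest invariant ideal whose inclusion in $A$ is killed by $\Phi_B$,
and $n$ is determined by which of the comodules $A/I_m$ are killed by
$\Phi_B$.

For (c), suppose that $\Gamma_B$ is flat.  Then $\Gamma_B\comod$ is
abelian and its forgetful functor to $B$-modules is exact.  The functor
$\Phi_E$ is exact on comodules killed by $J$, so by (a) the same is
true of $\Phi_B$.  Hence $B$ is Landweber exact over
$(A/J,\Gamma/J\Gamma)$.  The converse is~\cite[Corollary~2.3]{hs}.
\end{proof}

\section{A counterexample in infinite height}\label{sec-counter}

Here we show that Theorem~\ref{thm-classification} can fail when each
$v_i$ is nilpotent in $B$ but the ideal $I_\infty B$ is not.

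\begin{theorem}\label{thm-counter}
There is a connected $A$-algebra $B$, with every $v_i$ nilpotent, such
that $\Gamma_B$ is flat over $B$ and the $\Gamma_B$-comodule $B$ has a
nonzero primitive of negative degree.  This algebra is neither comodule
equivalent to $A/J(B)$ nor Landweber exact over $A/J(B)$.
\end{theorem}

The idea comes from Lazard's example~\cite{lazard} of an epimorphism of
zero-dimensional local rings that is not surjective.  To make such an
example compatible with the grading and the coaction, we index it by a
binary tree, and we need primitives in carefully chosen degrees.

Write $\|x\|$ for half the degree of $x$, so that $\|v_i\|=p^i-1$, and
put $q_j=p^{2j}$.  We will divide the positive integers into
consecutive finite intervals $S_1,S_2,\dots$, and write $V_i=v_i^{q_j}$
for $i\in S_j$.  A \textbf{$j$-monomial} is a monomial in the $V_i$
with $i\in S_j$.  For a $j$-monomial $\mu$, let $c_l(\mu)$ be the
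number of factors $V_i$ with $i\leq l$, counted with multiplicity.  We
say that $\nu$ is \textbf{above} $\mu$ if $\nu\neq\mu$ and
$c_l(\nu)\geq c_l(\mu)$ for all $l$.  This is a strict partial order on
$j$-monomials.  Multiplying by a variable moves a monomial up, and so
does lowering the index of a factor.

\begin{lemma}\label{lem-monomials}
There are intervals $S_j$, integers $d_j$ with $d_1<0$, and pairwise
incomparable distinct $j$-monomials $X_j$, $Z_j$, $W_j$ with exponents
at most $p$, such that
\[
d_j=\|Z_j\|+\|W_j\|-\|X_j\|,\quad
d_{2j}=\|Z_j\|-\|X_j\|,\quad
d_{2j+1}=\|W_j\|-\|X_j\|.
\]
\end{lemma}

\begin{proof}
We also arrange that $(p-1)q_j$ divides $d_j$, starting with
$d_1=-(p-1)q_1$.  At stage $j$, the integer $d_j$ and the intervals
$S_1,\dots,S_{j-1}$ are known.  We build three monomials $X$, $Z$, $W$,
all initially $1$, by multiplying them by elements $V_i=v_i^{q_j}$.
Each step uses indices larger than all those used before.

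A \textbf{move} $(\mu,\nu)$ multiplies $\mu$ by $V_i^p$ and $\nu$ by
$V_{i+1}$.  Make the move $(Z,X)$ once, then $(W,X)$ twice, and then
$(X,Z)$ twice.  After these three phases, the numbers of factors of
$(X,Z,W)$ are
\[
(1,p,0),\qquad(3,p,2p),\qquad(2p+3,p+2,2p).
\]
So each monomial has strictly the largest $c_l$ for some $l$, and the
three stay incomparable whatever we do later.

Since $\|V_{i+1}\|-\|V_i^p\|=(p-1)q_j$, the moves $(X,Z)$ and $(Z,X)$
respectively raise and lower $\delta=\|Z\|+\|W\|-\|X\|$ by $(p-1)q_j$.
We use them to reach $\delta=d_j$.  Next, multiplying both $Z$ and $X$
by $V_i$ changes neither $\delta$ nor $\|Z\|-\|X\|$.  If $i$ is large,
it adds $q_j$ to $\|W\|-\|X\|$ modulo $q_{2j+1}$.  By repeating this
step we make $\|W\|-\|X\|$ divisible by $q_{2j+1}$.  Multiplying $W$
and $X$ in the same way, we make $\|Z\|-\|X\|$ divisible by $q_{2j}$.
Both differences are divisible by $p-1$, and we take them as $d_{2j+1}$
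and $d_{2j}$.  The interval $S_j$ ends at the last index used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $K$ be the ideal of $A$ generated by $p$, by all the $V_i^{p^2}$,
and, for each $j$, by the $j$-monomials that lie above one of $X_j$,
$Z_j$, $W_j$.  Since $\eta_R(v_i)\equiv v_i$ modulo $I_i\Gamma$, we
have
\[
\eta_R(v_i^q)\equiv v_i^q\pmod{(p,v_1^q,\dots,v_{i-1}^q)\Gamma}
\]
for each power $q$ of $p$.  It follows that $\eta_R(V_i^{p^2})\in
K\Gamma$.  For $i\in S_j$, it also follows that $\eta_R(V_i)-V_i$ is
congruent modulo $K\Gamma$ to a $\Gamma$-linear combination of the
$V_l$ with $l\in S_j$ and $l<i$, because $v_l^{q_j}\in K$ when $l$ lies
in an earlier interval.  So for any $j$-monomial $\mu$, the difference
$\eta_R(\mu)-\mu$ is congruent to a $\Gamma$-linear combination of
monomials above $\mu$.  Therefore $K$ is invariant, and $X_j$, $Z_j$,
$W_j$ are primitive in $A/K$.

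Let $Q_j$ be the quotient of $\Fp[V_i\mid i\in S_j]$ by the listed
generators of $K$ that are $j$-monomials.  Then $A/K$ is free over
$\bigotimes_jQ_j$, where the tensor product is over $\Fp$.  By
incomparability, $X_j$, $Z_j$, $W_j$ belong to the monomial basis of
$Q_j$, and they are killed by each variable.  Together with $1$ they
span a subring
\[
\Lambda_j=\Fp[X_j,Z_j,W_j]/(X_j,Z_j,W_j)^2,
\]
and the other basis monomials span a complementary
$\Lambda_j$-submodule.  Thus $\Lambda=\bigotimes_j\Lambda_j$ is a pure
subring of $A/K$ consisting of primitives.

Now put
\[
\Lambda'=\Fp[x_j,y_j\mid j\geq1]/
(x_j^2,\ y_j^2,\ y_j-x_jy_{2j}y_{2j+1}),
\]
with $\|x_j\|=\|X_j\|$ and $\|y_j\|=d_j$.  Define $\Lambda\to\Lambda'$
by
\[
X_j\mapsto x_j,\qquad Z_j\mapsto x_jy_{2j},\qquad
W_j\mapsto x_jy_{2j+1}.
\]
The relations and the map are homogeneous by
Lemma~\ref{lem-monomials}.  The ring $\Lambda'$ is the colimit over $m$
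of the polynomial rings on $x_1,\dots,x_{m-1},y_m,\dots,y_{2m-1}$
modulo the squares of the variables.  At each stage $y_1$ is the
product of all the variables, so $y_1\neq0$ in $\Lambda'$.  In
$\Lambda'\otimes_\Lambda\Lambda'$ we have
\[
y_j\otimes1=y_{2j}W_j\otimes1=y_{2j}\otimes x_jy_{2j+1}
=Z_j\otimes y_{2j+1}=1\otimes y_j.
\]
Hence multiplication $\Lambda'\otimes_\Lambda\Lambda'\to\Lambda'$ is an
isomorphism.

Define $B=(A/K)\otimes_\Lambda\Lambda'$.  By purity, $y_1\neq0$ in $B$.
The $\Fp$-algebra $B$ is generated by nilpotent elements, among them
the $v_i$, so it is connected and $B/I_\infty B\neq0$.  Since $\eta_L$
and $\eta_R$ agree on $\Lambda$, we have
\[
\Gamma_B
=(\Gamma/K\Gamma)\otimes_\Lambda\Lambda'\otimes_\Lambda\Lambda'
\cong(\Gamma/K\Gamma)\otimes_\Lambda\Lambda'\cong B\otimes\Gamma.
\]
This is flat over $B$, and the same computation shows that $y_1$ is
primitive.

A comodule equivalence with $A/J(B)$ would match up the images of the
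shifts of $A$, and so would identify the primitives of $B$ and $A/J(B)$
in each degree.  This is impossible, as $y_1$ has negative degree.
Finally, suppose that $B$ were Landweber exact over $A/J(B)$.  By fact
(i) of Section~\ref{sec-monomial}, every nonzero comodule has a shift
of $A/I_\infty$ as a subquotient.  So $B\otimes(-)$ would be exact and
faithful on comodules killed by $J(B)$.  Then $\Phi_B$ and
$\Phi_{A/J(B)}$ would kill the same maps, and
Theorem~\ref{thm-morita} would give a comodule equivalence.
\end{proof}

\section{Algebras over $MU_*$}\label{sec-global}

We close with the integral form of the main theorem.  Let
$(A,\Gamma)=(MU_*,MU_*MU)$.  For an $A$-algebra $B$ and a prime $p$, we
regard $B_{(p)}$ as a $BP_*$-algebra by $p$-typifying its formal group
law, and we write $\height_pB$ for the height of this algebra.

\begin{theorem}\label{thm-global}
Let $B$ be a nonzero $MU_*$-algebra with no nonzero idempotent of
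finite additive order; for instance, $B$ may be torsion-free, or
connected with $B\otimes_\Z\Q\neq0$.  The following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma_B\comod$ is abelian.
\item[(b)] For each prime $p$, the algebra $B_{(p)}$ satisfies
condition \textup{(d)} of Theorem~\ref{main-B}.
\item[(c)] $B$ is comodule equivalent to every nonzero Landweber exact
$MU_*$-algebra $E$ with $\height_pE=\height_pB$ for all $p$.
\end{enumerate}
Moreover, $\Gamma_B$ is flat over $B$ if and only if $B$ is Landweber
exact.
\end{theorem}

\begin{proof}
Algebras $E$ as in (c) exist.  Indeed, choose polynomial generators
$x_i$ of $MU_*$ such that the invariant prime $I_{p,n}$ is
$(p,x_{p-1},\dots,x_{p^{n-1}-1})$, as in~\cite{landweber}.  For each
$p$ with $n=\height_pB$ finite, invert $x_{p^n-1}$ if $n>0$ and invert
$p$ if $n=0$.  In particular, (c) implies (a).

A formal group law over a $\Zp$-algebra is strictly isomorphic to its
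$p$-typification.  Since $MU_*MU$ and $BP_*BP$ both classify strict
isomorphisms, for any $A$-algebra $P$ we have
\begin{equation}\label{eq-local}
(P\otimes\Gamma\otimes B)_{(p)}\cong
P_{(p)}\otimes_{BP_*}BP_*BP\otimes_{BP_*}B_{(p)},
\end{equation}
compatibly with the Hopf algebroid structures when $P=B$.

Assume (a).  The comodules over $(\Gamma_B)_{(p)}$ are the objects of
$\Gamma_B\comod$ on which the integers prime to $p$ act invertibly.
These are closed under kernels and cokernels, so they form an abelian
category.  The $p$-power torsion ideal of $B$ maps isomorphically onto
that of $B_{(p)}$, so $B_{(p)}$ has no nonzero idempotent of finite
order.  Also $B_{(p)}\neq0$, since $1$ has infinite order in $B$.
Hence $B_{(p)}$ is unsplit and $p$ is not nilpotent in it, and (b)
follows from Theorem~\ref{thm-main}.

Assume (b), and let $E$ be as in (c).  By Theorems~\ref{thm-main}
and~\ref{thm-morita}, $B_{(p)}$ and $E_{(p)}$ cover each other for all
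$p$.  Purity can be tested one prime at a time, so $B$ and $E$ cover
each other by~\eqref{eq-local}.  Theorem~\ref{thm-morita} now gives
(c).

If $\Gamma_B$ is flat, then (a) holds and the forgetful functor to
$B$-modules is exact.  By (c), $\Phi_B$ is exact as well, so $B$ is
Landweber exact.  The converse is again~\cite[Corollary~2.3]{hs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andre} Y.~Andr\'e, \emph{La conjecture du facteur direct},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{af} Y.~Andr\'e and L.~Fiorot, \emph{On the canonical, fpqc,
and finite topologies on affine schemes. The state of the art},
arXiv:1912.04957.

\bibitem{bh} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings},
Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge
University Press, 1993.

\bibitem{egl} L.~El~Kaoutit, J.~G\'omez-Torrecillas, and F.~J. Lobillo,
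\emph{Semisimple corings}, arXiv:math/0201070.

\bibitem{ek} L.~El~Kaoutit and N.~Kowalzig, \emph{Morita theory for
Hopf algebroids, principal bibundles, and weak equivalences},
arXiv:1407.7461.

\bibitem{goerss} P.~G. Goerss, \emph{Quasi-coherent sheaves on the
moduli stack of formal groups}, arXiv:0802.0996.

\bibitem{hochster} M.~Hochster, \emph{Contracted ideals from integral
extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973),
25--43.

\bibitem{hovey} M.~Hovey, \emph{Morita theory for Hopf algebroids and
presheaves of groupoids}, Amer. J. Math. \textbf{124} (2002),
1289--1318; arXiv:math/0105137.

\bibitem{hs} M.~Hovey and N.~Strickland, \emph{Comodules and Landweber
exact homology theories}, Adv. Math. \textbf{192} (2005), 427--456;
arXiv:math/0301232.

\bibitem{landweber} P.~S. Landweber, \emph{Homological properties of
comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98}
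(1976), 591--610.

\bibitem{lazard} D.~Lazard, \emph{Deux m\'echants contre-exemples},
S\'eminaire Samuel, Alg\`ebre commutative \textbf{2} (1967--1968).

\bibitem{mesablishvili} B.~Mesablishvili, \emph{Pure morphisms of
commutative rings are effective descent morphisms for modules---a new
proof}, Theory Appl. Categ. \textbf{7} (2000), 38--42.

\bibitem{naumann} N.~Naumann, \emph{The stack of formal groups in
stable homotopy theory}, Adv. Math. \textbf{215} (2007), 569--600;
arXiv:math/0503308.

\bibitem{olivier} J.-P. Olivier, \emph{Descente par morphismes purs},
C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 821--823.

\bibitem{ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable
homotopy groups of spheres}, Pure and Applied Mathematics, vol.~121,
Academic Press, 1986.

\end{thebibliography}

\end{document}
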